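\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\RJ}{R_{\rm J}}
\newcommand{\RGV}{R_{\rm GV}}

\begin{document}

\title[Constant-weight codes close to the Johnson bound]{Constant-weight codes close to the Johnson bound from global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n,w,t)$ be the largest number of $w$-subsets of an $n$-set any two of which share fewer than $t$ elements, that is, the largest size of a binary code of length $n$, constant weight $w$, and minimum distance at least $2(w-t+1)$. For fixed $w$, Johnson's upper bound $\binom nt/\binom wt$ is asymptotically exact by a theorem of R\"odl. When $t$ and $w-t$ are proportional to a growing $w$, the lower bounds of Gilbert-Varshamov and Ericson-Zinoviev miss it by a factor exponential in $w$. We prove that the Johnson bound is exact up to a factor $e^{o(w)}$ whenever $w\to\infty$ and $w=o(n)$, uniformly in $t$. We also determine the second term of the asymptotic rate of binary codes of small relative weight $\omega$, and show that the Gilbert-Varshamov bound is exponentially too small on a proportion of the possible relative distances which tends to $1$ as $\omega\to0$.
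\end{abstract}

\maketitle

\noindent
\emph{Keywords:\/} Constant-weight codes, Gilbert-Varshamov bound, global function fields, Johnson bound, partial Steiner systems.

\medskip

\noindent
2020 \emph{Mathematics Subject Classification:\/} Primary 94B65, 05B40; Secondary 94B27, 11G20, 14G50.

\section{Introduction}

Let $n>w>t\ge1$ be integers and put $[n]=\{1,\ldots,n\}$. An \emph{$(n,w,t)$-packing} is a family of $w$-subsets of $[n]$ in which distinct members have fewer than $t$ common elements. Passing to characteristic vectors, this is the same as a binary code of length $n$ and constant weight $w$ with minimum distance at least $2(w-t+1)$. We let $M(n,w,t)$ be the largest size of such a packing. Throughout, logarithms are natural and $H(u)=-u\log u-(1-u)\log(1-u)$.

Since no $t$-set lies in two members of a packing, we have the Johnson bound \cite{J}
\begin{equation}\label{johnson}
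M(n,w,t)\le J(n,w,t):=\binom nt\Big/\binom wt .
\end{equation}
A greedy choice gives the Gilbert-Varshamov bound
\begin{equation}\label{gv}
M(n,w,t)\ge\binom nw\Big/\sum_{i=0}^{w-t}\binom wi\binom{n-w}{i}.
\end{equation}
For large $n/w$ these two bounds differ by a factor of roughly $\binom wt$.

For $0<\omega\le\frac12$ and $0<\delta<2\omega(1-\omega)$, let $\alpha(\omega,\delta)$ be the supremum of the numbers $R$ for which there are binary codes $C_i$ of lengths $n_i\to\infty$, constant weights $w_i$, and minimum distances $d_i$ with
$$
\lim_{i\to\infty}\frac{w_i}{n_i}=\omega,\qquad
\liminf_{i\to\infty}\frac{d_i}{n_i}\ge\delta,\qquad
\lim_{i\to\infty}\frac{\log|C_i|}{n_i}=R .
$$
We always write $\gamma=\delta/(2\omega)$. From (\ref{johnson}) and (\ref{gv}) one gets
\begin{align}
\alpha(\omega,\delta)&\le\RJ(\omega,\delta):=H\Big(\omega-\frac\delta2\Big)-\omega H(\gamma),\label{RJ}\\
\alpha(\omega,\delta)&\ge\RGV(\omega,\delta):=H(\omega)-\omega H(\gamma)-(1-\omega)H\Big(\frac{\delta}{2(1-\omega)}\Big).\label{RGV}
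\end{align}
See \cite[Chapter 17]{MS} for background and \cite{ABCR} for a recent account of asymptotic bounds for constant-weight codes.

It is an old problem to locate $M(n,w,t)$ between (\ref{johnson}) and (\ref{gv}). For fixed $w$ and $t$, R\"odl \cite{R} proved the conjecture of Erd\H{o}s and Hanani \cite{EH} that $M(n,w,t)\sim J(n,w,t)$, and Keevash \cite{K} obtained equality for large $n$ under the necessary divisibility conditions. For $w=o(n)$, the codes of Graham and Sloane \cite{GS} come within a factor of about $(w-t)!$ of the Johnson bound, which is useful when $w-t$ is small. When $w$ and $w-t$ are linear in $n$, Kim, Liu, and Tran \cite{KLT} improved (\ref{gv}) by a factor linear in $n$; this leaves (\ref{RGV}) unchanged.

An exponential improvement was found by Ericson and Zinoviev \cite{EZ}. They applied the concatenation of Kautz and Singleton \cite{KS} to the codes of Tsfasman, Vl\u{a}du\c{t}, and Zink \cite{TVZ}, which yields
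\begin{equation}\label{EZ}
\alpha(\omega,\delta)\ge\omega\Big(1-\gamma-\frac1{A(q)}\Big)\log q\qquad\mbox{for }\omega=\frac1q .
\end{equation}
Here $q$ is a prime power and $A(q)$ is Ihara's constant, the largest limit of the ratio of the number of rational places to the genus along a sequence of global function fields over $\F_q$ whose genera tend to infinity. It is positive, and it equals $\sqrt q-1$ for squares $q$ (see \cite{TV}).

To compare these bounds, fix $\gamma$ and let $\omega\to0$, with $q$ a square in (\ref{EZ}). Each bound then has the form $(1-\gamma)\omega\log(1/\omega)+a\omega+o(\omega)$, where
$$
a=\left\{\begin{array}{ll}
1-\gamma+\gamma\log\gamma&\mbox{for the upper bound (\ref{RJ})},\\
1-\gamma+\gamma\log\gamma-H(\gamma)&\mbox{for the lower bound (\ref{RGV})},\\
0&\mbox{for the lower bound (\ref{EZ})}.
\end{array}\right.
$$
Thus (\ref{EZ}) is the better lower bound for $\gamma>0.19\ldots$, but both lower bounds have a smaller second term than (\ref{RJ}) for every $0<\gamma<1$. To our knowledge, the true second term has not been known for any such $\gamma$.

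Here we settle this question in favor of the Johnson bound. We prove that
$$
M(n,w,t)=e^{-o(w)}\binom nt\Big/\binom wt\qquad\mbox{as }w\to\infty\mbox{ and }n/w\to\infty,
$$
with no other restriction on $n$, $w$, and $t$ (see Theorem \ref{thm.uniform} and Corollary \ref{cor.uniform}). We deduce that the second term of $\alpha(\omega,\delta)$ is that of $\RJ(\omega,\delta)$ (Theorem \ref{thm.second}). For small $\omega$ we also exceed (\ref{RGV}) at relative distances as low as a constant times $\omega^2\log^2(1/\omega)$ (Corollary \ref{cor.gv}). These improvements concern small relative weights; they give nothing new for unrestricted binary codes.

Our codewords are the sets on which functions from a Riemann-Roch space agree with a random word. Such agreement sets are familiar from list decoding \cite{JH}. Averaging over the word is the argument of Bassalygo and Elias \cite{B}, and Xing \cite{X} used averaging of this kind to obtain nonlinear codes from function fields. A related idea for fixed $w$ is to induce a covering design on random points of a finite geometry \cite{GPKS}. What brings us close to the Johnson bound is to take a constant field of size about $(n-t)/(w-t)$ and to let each rational place serve many coordinates, so that the genus stays small compared with $w$.

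Section \ref{sec.basic} describes the construction, and Section \ref{sec.refine} refines it for small distances. The factors by which the resulting packings fall short of the Johnson bound are estimated in Section \ref{sec.estimates}. The main theorems are proved in Sections \ref{sec.uniform} and \ref{sec.asymptotic}, and Section \ref{sec.examples} compares them numerically with the earlier bounds.

\section{The Basic Construction of Packings}\label{sec.basic}

The aim of this section is the lower bound in Proposition \ref{prop.mean}. We fix integers $n>w>t\ge1$ and put
$$
s=w-t .
$$
Let $F$ be a global function field of genus $g$ with full constant field $\F_q$, and let $P_1,\ldots,P_N$ be distinct rational places of $F$, where $N\ge w$. By weak approximation, the class of $(t-1)P_1$ contains a divisor $G$ whose support avoids $P_1,\ldots,P_N$. We need two standard properties of the Riemann-Roch space $\sL(G)$ (see \cite{S}). Since $\deg(G)=t-1$, a nonzero $f\in\sL(G)$ vanishes at no more than $t-1$ of the places $P_1,\ldots,P_N$, and by Riemann's inequality
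\begin{equation}\label{riemann}
|\sL(G)|\ge q^{t-g}.
\end{equation}

\begin{definition}\label{def.C}
Let $\pi:[n]\to[N]$ be any map and let $\by=(y_1,\ldots,y_n)\in\F_q^n$. For $f\in\sL(G)$, put
$$
B_f=\{i\in[n]:f(P_{\pi(i)})=y_i\}.
$$
We call $f$ \emph{admissible} if $|B_f|=w$ and $\pi$ is injective on $B_f$. Let $C(\pi,\by)$ be the family of the sets $B_f$ with $f$ admissible.
\end{definition}

\begin{lemma}\label{lem.packing}
The family $C(\pi,\by)$ is an $(n,w,t)$-packing, and its size is the number of admissible functions.
\end{lemma}

\begin{proof}
Let $f_1\ne f_2$ be admissible. For each $i\in B_{f_1}\cap B_{f_2}$, the nonzero function $f_1-f_2\in\sL(G)$ vanishes at $P_{\pi(i)}$. These places are distinct because $\pi$ is injective on $B_{f_1}$. Hence $|B_{f_1}\cap B_{f_2}|\le t-1$. As $t-1<w$, this also shows that $B_{f_1}\ne B_{f_2}$.
\end{proof}

\begin{definition}\label{def.factors}
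For $0\le j<w$, let $\beta_j$ be the probability that a uniformly random map $[w]\to[N]$ takes exactly $w-j$ values. In particular,
$$
\beta_0=\prod_{i=0}^{w-1}\Big(1-\frac iN\Big)>0 .
$$
Furthermore, let
$$
b=\binom{n-t}{s}\Big(\frac1q\Big)^{s}\Big(1-\frac1q\Big)^{n-t-s}.
$$
\end{definition}

\begin{proposition}\label{prop.mean}
If $\pi$ and $\by$ are chosen independently and uniformly at random, then the expected size of $C(\pi,\by)$ is at least
$$
J(n,w,t)\,b\,q^{-g}\beta_0 .
$$
In particular, this number is a lower bound for $M(n,w,t)$.
\end{proposition}

\begin{proof}
Fix $f\in\sL(G)$ and a $w$-subset $B$ of $[n]$. The map $\pi$ is injective on $B$ with probability $\beta_0$. For any given $\pi$, the $n$ events $f(P_{\pi(i)})=y_i$ are independent and each has probability $1/q$, so $B_f=B$ with probability $q^{-w}(1-1/q)^{n-w}$. We sum over $B$ and $f$. By Lemma \ref{lem.packing} and (\ref{riemann}), the expected size is
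$$
|\sL(G)|\binom nwq^{-w}\Big(1-\frac1q\Big)^{n-w}\beta_0\ge\binom nwq^{-s}\Big(1-\frac1q\Big)^{n-w}q^{-g}\beta_0 .
$$
It remains to use $n-w=n-t-s$ and the identity
\begin{equation}\label{identity}
\binom nw=J(n,w,t)\binom{n-t}{s},
\end{equation}
which follows by counting the pairs formed by a $w$-set and one of its $t$-subsets.
\end{proof}

\begin{remark}
The binomial probability $b$ is largest when $q$ is close to $(n-t)/s$. Once $q$ is chosen, the factor $\beta_0$ is $e^{-o(w)}$ if $N/w\to\infty$, and the factor $q^{-g}$ is $e^{-o(w)}$ if $g\log q=o(w)$. For function fields with $g=O(N/\sqrt q)$ these two demands are compatible as soon as $q\to\infty$.
\end{remark}

\section{A Refinement for Small Distances}\label{sec.refine}

If $s$ is much smaller than $w$, then the factor $\beta_0$ can be smaller than $\binom ws^{-1}$. In this section we recover part of this loss by combining many permuted copies of $C(\pi,\by)$. We keep the notation of Section \ref{sec.basic}. The first lemma is a variant of the random ordering argument for independent sets in graphs (see \cite{AS}).

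\begin{lemma}\label{lem.union}
Let $C$ be an $(n,w,t)$-packing. Let $U$ be a family of $w$-subsets of $[n]$ which contains every $w$-subset meeting some member of $C$ in at least $t$ elements. Then
$$
|U|\,M(n,w,t)\ge\binom nw|C| .
$$
\end{lemma}

\begin{proof}
We may assume that $C$ is not empty. Note that $C\subseteq U$. List the permutations of $[n]$ in a uniformly random order. For a $w$-set $B$, let $\sigma_B$ be the first permutation $\sigma$ in the list with $B\in\sigma(U)$, and let
$$
C'=\{B:B\in\sigma_B(C)\}.
$$
The permutation $\sigma_B$ is uniformly distributed among those $\sigma$ with $\sigma^{-1}(B)\in U$. Hence $\sigma_B^{-1}(B)$ is uniformly distributed on $U$, and the expected size of $C'$ is $\binom nw|C|/|U|$.

It suffices to show that $C'$ is always a packing. Suppose that $B_1,B_2\in C'$ are distinct and $|B_1\cap B_2|\ge t$. From $B_1\in\sigma_{B_1}(C)$ we get $B_2\in\sigma_{B_1}(U)$, so $\sigma_{B_2}$ does not come after $\sigma_{B_1}$ in the list. By symmetry $\sigma_{B_1}=\sigma_{B_2}$. Then $B_1$ and $B_2$ both belong to the packing $\sigma_{B_1}(C)$, which is impossible.
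\end{proof}

\begin{theorem}\label{thm.basic}
We have
$$
M(n,w,t)\ge J(n,w,t)\,b\,q^{-g}\,\frac{\beta_0}{\beta_0+\beta_1+\cdots+\beta_s}.
$$
\end{theorem}

\begin{proof}
For a map $\pi:[n]\to[N]$, let $U(\pi)$ be the family of the $w$-sets $B$ with $|\pi(B)|\ge t$. Since $\pi$ is injective on every member of $C(\pi,\by)$, each $w$-set meeting such a member in at least $t$ elements lies in $U(\pi)$. By Lemmas \ref{lem.packing} and \ref{lem.union},
$$
|U(\pi)|\,M(n,w,t)\ge\binom nw|C(\pi,\by)|
$$
for all $\pi$ and $\by$. The expected size of $U(\pi)$ is $\binom nw(\beta_0+\cdots+\beta_s)$. Taking expectations on both sides and applying Proposition \ref{prop.mean}, we obtain the theorem.
\end{proof}

\section{Estimates for the Three Factors}\label{sec.estimates}

We now bound the factors which multiply $J(n,w,t)$ in Theorem \ref{thm.basic}, and we show that $q$ and $F$ can be chosen suitably for all values of the parameters.

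\begin{definition}\label{def.phi}
For $0<\lambda\le1$, let
$$
\phi(\lambda)=-\frac1\lambda\int_0^\lambda\log(1-u)\,du=\sum_{k=1}^\infty\frac{\lambda^k}{k(k+1)}.
$$
For real $x>1$, let
$$
L_q(x)=\log\frac qx+(x-1)\log\frac{1-1/x}{1-1/q}.
$$
\end{definition}

The series shows that $\lambda/2\le\phi(\lambda)\le\lambda$, and for $\lambda<1$ the integral gives
\begin{equation}\label{phi.closed}
\lambda\phi(\lambda)=\lambda+(1-\lambda)\log(1-\lambda).
\end{equation}
Applying $\log u\le u-1$ to both logarithms in $L_q(x)$, we get
\begin{equation}\label{L.bound}
L_q(x)\le\frac{q-x}{x}-\frac{(x-1)(q-x)}{x(q-1)}=\frac{(q-x)^2}{x(q-1)}.
\end{equation}

\begin{lemma}\label{lem.beta}
We have $\beta_0\ge e^{-w\phi(w/N)}$. Moreover, if
$$
\mu=\max\Big\{s,\frac{w^2}{2(N-w+1)}\Big\},
$$
then $\beta_0+\cdots+\beta_s\le(e\mu/s)^s\beta_0$.
\end{lemma}

\begin{proof}
Since $\log(1-u)$ is decreasing,
$$
\log\beta_0=\sum_{i=0}^{w-1}\log\Big(1-\frac iN\Big)\ge N\int_0^{w/N}\log(1-u)\,du=-w\phi(w/N).
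$$
A partition of $[w]$ into $w-j$ classes is determined by the $j$ pairs which join the least element of a class to another element of that class. So there are at most $(w^2/2)^j/j!$ such partitions. Each of them is the partition into fibers of exactly $N(N-1)\cdots(N-w+j+1)$ maps $[w]\to[N]$. Comparing with the number of injective maps, we find
$$
\frac{\beta_j}{\beta_0}\le\frac{(w^2/2)^j}{j!\,(N-w+1)^j}\le\frac{\mu^j}{j!}\le\Big(\frac\mu s\Big)^s\frac{s^j}{j!}\qquad\mbox{for }0\le j\le s,
$$
where the last step uses $\mu\ge s$. Summation over $j$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem.b}
With $x=(n-t)/s$ we have $b\ge(8s)^{-1/2}e^{-sL_q(x)}$.
\end{lemma}

\begin{proof}
For integers $m>s\ge1$, the standard estimate \cite[Chapter 10, Lemma 7]{MS} gives $\binom ms\ge(8s)^{-1/2}e^{mH(s/m)}$. For $m=n-t=sx$ we have
$$
mH(s/m)=s\log x-s(x-1)\log(1-1/x).
$$
We insert this in the definition of $b$.
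\end{proof}

\begin{lemma}\label{lem.prime}
There is an absolute constant $c_1$ with the following property. For every real $x\ge2$ there is a prime $p$ such that $q=p^2$ satisfies
$$
L_q(x)\le c_1x^{-1/4}\qquad\mbox{and}\qquad\frac{\log q}{p-1}\le c_1x^{-1/2}\log x .
$$
\end{lemma}

\begin{proof}
By a theorem of Ingham \cite{In}, the gap following a prime $p$ is $O(p^{5/8+\epsilon})$ for every $\epsilon>0$. Hence there is a constant $c_0$ such that every interval $[z,z+c_0z^{3/4}]$ with $z\ge1$ contains a prime. Take such a prime $p$ for $z=\sqrt x$. Then
$$
0\le q-x=(p-z)(p+z)\le c_0(2+c_0)x^{7/8}
$$
and $q-1\ge x/2$, so the first inequality follows from (\ref{L.bound}). The second follows from $q\le(1+c_0)^2x$ and $p-1\ge p/2\ge\sqrt x/2$.
\end{proof}

\begin{lemma}\label{lem.field}
For every prime $p$ and every integer $N\ge1$, there is a global function field with full constant field $\F_{p^2}$ which has at least $N$ rational places and genus at most $2N/(p-1)$.
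\end{lemma}

\begin{proof}
We use the following known fact (see \cite{Ih}, \cite{TVZ}, and \cite[Chapter 4.1]{TV}). If $\ell\ne p$ is a prime, then the reduction modulo $p$ of the modular curve $X_0(\ell)$ is smooth and absolutely irreducible, has genus at most $(\ell+1)/12$, and has at least $(p-1)(\ell+1)/12$ points over $\F_{p^2}$, namely its supersingular points.

If $N\le p^2+1$, then the rational function field will do. Otherwise put $z=12N/(p-1)$, so that $z>p$. By Bertrand's postulate there is a prime $\ell$ with $\lfloor z\rfloor<\ell<2\lfloor z\rfloor$. Then $\ell\ne p$ and $z\le\ell+1\le2z$, and we take the function field of $X_0(\ell)$ over $\F_{p^2}$.
\end{proof}

\section{A Uniform Bound for Packings}\label{sec.uniform}

This section contains the first of our main results. It holds for all lengths and weights.

\begin{theorem}\label{thm.uniform}
There is an absolute constant $c_2$ such that for all integers $n>w>t\ge1$ with $x:=(n-t)/(w-t)\ge2$ we have
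$$
1\ge\frac{M(n,w,t)}{J(n,w,t)}\ge\frac1{\sqrt{8(w-t)}}\exp\Big(-c_2\,w\,x^{-1/4}\sqrt{\log x}\Big).
$$
\end{theorem}

\begin{proof}
The first inequality is (\ref{johnson}). For the second, choose $q=p^2$ by Lemma \ref{lem.prime} and put
$$
\lambda=\Big(\frac{\log q}{2(p-1)}\Big)^{1/2},\qquad N=\lceil w/\lambda\rceil .
$$
Since $\log p\le p-1$, we have $\lambda\le1$, and so $w\le w/\lambda\le N\le2w/\lambda$. Let $F$ be a function field provided by Lemma \ref{lem.field} for $p$ and $N$. Its genus satisfies
$$
g\log q\le\frac{2N\log q}{p-1}=4N\lambda^2\le8\lambda w .
$$
By Lemma \ref{lem.beta} and $\phi(w/N)\le w/N\le\lambda$, we have $\beta_0\ge e^{-\lambda w}$. Now Proposition \ref{prop.mean} and Lemma \ref{lem.b} give
$$
\frac{M(n,w,t)}{J(n,w,t)}\ge\frac1{\sqrt{8s}}\exp\big(-sL_q(x)-9\lambda w\big).
$$
By the choice of $q$ we have $sL_q(x)\le c_1wx^{-1/4}$ and $\lambda\le\sqrt{c_1}\,x^{-1/4}\sqrt{\log x}$. Since $\log x\ge\log2$, the theorem follows.
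\end{proof}

\begin{corollary}\label{cor.uniform}
For every $\epsilon>0$ there is a number $K$ such that
$$
e^{-\epsilon w}\binom nt\Big/\binom wt\le M(n,w,t)\le\binom nt\Big/\binom wt
$$
whenever $w\ge K$, $n\ge Kw$, and $1\le t<w$.
\end{corollary}

\begin{proof}
In Theorem \ref{thm.uniform} we have $x\ge n/w\ge K$. Both $x^{-1/4}\sqrt{\log x}$ and $w^{-1}\log(8w)$ are therefore as small as we please when $K$ is large.
\end{proof}

\section{Asymptotic Bounds for Constant-Weight Codes}\label{sec.asymptotic}

We turn to the function $\alpha(\omega,\delta)$. In this section $0<\omega\le\frac12$ and $0<\delta<2\omega(1-\omega)$, and we put
$$
\gamma=\frac{\delta}{2\omega},\qquad x=1+\frac{2(1-\omega)}{\delta}.
$$
If $w/n\to\omega$ and $s/n\to\delta/2$, then $(n-t)/s\to x$ and $n^{-1}\log J(n,w,t)\to\RJ(\omega,\delta)$. Note that
\begin{equation}\label{x.range}
2<\frac1\delta\le x\le\frac2\delta,\qquad\mbox{and hence}\qquad\log x\le2\log\frac1\delta .
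\end{equation}
We first measure the distance between the two classical bounds.

\begin{lemma}\label{lem.gap}
We have
$$
\omega H(\gamma)-\delta^2\le\RJ(\omega,\delta)-\RGV(\omega,\delta)\le\omega H(\gamma).
$$
\end{lemma}

\begin{proof}
Let $n\to\infty$ with $w/n\to\omega$ and $s/n\to\delta/2$. By (\ref{RGV}) and (\ref{identity}), the difference in question is the limit of
$$
\frac1n\log\frac{\binom ws\binom{n-w}{s}}{\binom{n-w+s}{s}}=\frac1n\log\binom ws+\frac1n\sum_{i=1}^{s}\log\Big(1-\frac{s}{n-w+i}\Big).
$$
The first term tends to $\omega H(\gamma)$. The second lies between $\frac sn\log(1-\frac{s}{n-w})$ and $0$. Now $s/(n-w)$ tends to a number $\eta\le\delta<\frac12$, and $\frac\delta2\log(1-\eta)\ge-\delta\eta\ge-\delta^2$.
\end{proof}

\begin{definition}\label{def.psi}
For $0<\lambda<1$, let
$$
\psi(\lambda,\gamma)=\gamma+\gamma\log\max\Big\{1,\frac{\lambda}{2(1-\lambda)\gamma}\Big\},
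$$
and for a prime power $q$ let
$$
\Delta_{q,\lambda}(\omega,\delta)=\gamma L_q(x)+\frac{\log q}{\lambda A(q)}+\min\{\phi(\lambda),\psi(\lambda,\gamma)\}.
$$
\end{definition}

\begin{theorem}\label{thm.explicit}
For every prime power $q$ and every $0<\lambda<1$ we have
$$
\alpha(\omega,\delta)\ge\RJ(\omega,\delta)-\omega\,\Delta_{q,\lambda}(\omega,\delta).
$$
\end{theorem}

\begin{proof}
Take function fields $F_i$ with full constant field $\F_q$, of genus $g_i\to\infty$ and with $N_i$ rational places, such that $N_i/g_i\to A(q)$. Put
$$
w_i=\lfloor\lambda N_i\rfloor,\qquad n_i=\lfloor w_i/\omega\rfloor,\qquad s_i=\lfloor\gamma w_i\rfloor,\qquad t_i=w_i-s_i .
$$
For large $i$ we have $n_i>w_i>t_i\ge1$, so Theorem \ref{thm.basic} applies to $F_i$. The resulting codes have minimum distance at least $2(s_i+1)$, and $w_i/n_i\to\omega$ and $2s_i/n_i\to\delta$.

For each of the three factors multiplying $J(n_i,w_i,t_i)$ in Theorem \ref{thm.basic}, take the negative of its logarithm, divide by $w_i$, and pass to the upper limit. For the first factor we get at most $\gamma L_q(x)$ by Lemma \ref{lem.b}. For the second we get $(\log q)/(\lambda A(q))$. For the third we get at most $\phi(\lambda)$, by the first part of Lemma \ref{lem.beta} and $\beta_0+\cdots+\beta_{s_i}\le1$. By the second part of that lemma we also get at most $\psi(\lambda,\gamma)$, since $\mu/s_i$ tends to the maximum appearing in Definition \ref{def.psi}. Hence
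$$
\liminf_{i\to\infty}\frac{\log M(n_i,w_i,t_i)}{n_i}\ge\RJ(\omega,\delta)-\omega\,\Delta_{q,\lambda}(\omega,\delta),
$$
and we pass to a subsequence along which the rates converge.
\end{proof}

\begin{theorem}\label{thm.second}
There is an absolute constant $c_3$ such that
\begin{equation}\label{main}
0\le\RJ(\omega,\delta)-\alpha(\omega,\delta)\le c_3\,\omega\,\delta^{1/4}\sqrt{\log(1/\delta)}.
\end{equation}
In particular, as $\omega\to0$ we have, uniformly for $0<\gamma<1-\omega$,
$$
\alpha(\omega,2\gamma\omega)=(1-\gamma)\,\omega\log\frac1\omega+(1-\gamma+\gamma\log\gamma)\,\omega+O\Big(\omega^{5/4}\sqrt{\log(1/\omega)}\Big).
$$
\end{theorem}

\begin{proof}
The first inequality in (\ref{main}) is (\ref{RJ}). For the second, apply Theorem \ref{thm.uniform} with $w=\lfloor\omega n\rfloor$ and $w-t=\lfloor\delta n/2\rfloor$, let $n\to\infty$, and use (\ref{x.range}).

The function $\delta^{1/4}\sqrt{\log(1/\delta)}$ is increasing for $\delta\le e^{-2}$, and $\delta<2\omega$. So the right-hand side of (\ref{main}) is $O(\omega^{5/4}\sqrt{\log(1/\omega)})$. Finally, $H(u)=u\log(1/u)+u+O(u^2)$, and with $u=(1-\gamma)\omega$ this gives
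$$
\RJ(\omega,2\gamma\omega)=(1-\gamma)\,\omega\log\frac1\omega+(1-\gamma+\gamma\log\gamma)\,\omega+O(\omega^2),
$$
as required.
\end{proof}

\begin{corollary}\label{cor.gv}
There are absolute constants $c_4$ and $\omega_0>0$ such that $\alpha(\omega,\delta)>\RGV(\omega,\delta)$ whenever $0<\omega\le\omega_0$ and
$$
c_4\,\omega^2\log^2(1/\omega)\le\delta\le2\omega\big(1-\omega^{1/4}\big).
$$
\end{corollary}

\begin{proof}
We take $c_4\ge1$ and $\omega_0\le1/16$, so that $\delta\ge\omega^2$.

Suppose first that $\gamma\ge\frac12$. Then $\omega\le\delta\le2\omega$ and
$$
H(\gamma)\ge H(\omega^{1/4})\ge\tfrac14\,\omega^{1/4}\log(1/\omega).
$$
By Lemma \ref{lem.gap} and (\ref{main}),
$$
\alpha(\omega,\delta)-\RGV(\omega,\delta)\ge\omega^{5/4}\Big(\tfrac14\log(1/\omega)-2c_3\sqrt{\log(1/\omega)}\Big)-4\omega^2,
$$
which is positive if $\omega_0$ is small enough.

Now suppose that $\gamma\le\frac12$. We use Theorem \ref{thm.explicit} with $\lambda=\frac12$ and with $q=p^2$ chosen by Lemma \ref{lem.prime}, so that $A(q)=p-1$. Here $\psi(\frac12,\gamma)=\gamma-\gamma\log(2\gamma)$. By (\ref{phi.closed}) and $\phi(\gamma)\le\gamma\le\frac12$,
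$$
H(\gamma)-\psi\big(\tfrac12,\gamma\big)=\gamma\big(\log2-\phi(\gamma)\big)\ge\frac\gamma6 .
$$
By Lemma \ref{lem.prime} and (\ref{x.range}) we have $\omega\gamma L_q(x)\le c_1\delta^{5/4}$ and
$$
\frac{2\omega\log q}{p-1}\le4c_1\,\omega\,\delta^{1/2}\log\frac1\delta\le8c_1\,\omega\,\delta^{1/2}\log\frac1\omega\le\frac{8c_1}{\sqrt{c_4}}\,\delta .
$$
Together with Lemma \ref{lem.gap}, this yields
$$
\alpha(\omega,\delta)-\RGV(\omega,\delta)\ge\delta\Big(\frac1{12}-\delta-c_1\delta^{1/4}-\frac{8c_1}{\sqrt{c_4}}\Big).
$$
Since $\delta\le\omega_0$, the right-hand side is positive for large $c_4$ and small $\omega_0$.
\end{proof}

\section{Examples}\label{sec.examples}

We close with numerical values of the bound in Theorem \ref{thm.explicit}. In each example $q$ is a square, so $A(q)=\sqrt q-1$. The number $1/\omega$ is also an even power of $2$, so that the Ericson-Zinoviev bound (\ref{EZ}) is available. We write $R_{\rm EZ}$ for that bound and suppress the arguments $\omega$ and $\delta$.

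\begin{example}
Let $\omega=2^{-14}$ and $\delta=2^{-15}$, so that $\gamma=\frac14$ and $x=2^{16}-3$. The earlier bounds are
$$
\RGV/\omega=7.1191\ldots,\qquad R_{\rm EZ}/\omega=7.2016\ldots,\qquad\RJ/\omega=7.6814\ldots.
$$
Take $q=2^{16}$ and $\lambda=\frac14$. Then $L_q(x)<10^{-8}$ by (\ref{L.bound}), while $\phi(\lambda)=0.13695\ldots$ and $(\log q)/(\lambda A(q))=0.17396\ldots$. Therefore
$$
\alpha/\omega\ge7.3705 .
$$
For comparison, an outer code on the Singleton bound would raise $R_{\rm EZ}/\omega$ only to $7.2780\ldots$.
\end{example}

\begin{example}
Let $\omega=2^{-30}$ and $\delta=2^{-31}$, so that $\gamma=\frac14$ and $x=2^{32}-3$. Here
$$
\RGV/\omega=15.4369\ldots,\qquad R_{\rm EZ}/\omega=15.5951\ldots,\qquad\RJ/\omega=15.9992\ldots.
$$
With $q=2^{32}$ and $\lambda=\frac1{40}$ we find $\Delta_{q,\lambda}=0.02614\ldots$, and so
$$
\alpha/\omega\ge15.9730 .
$$
This removes more than $93\%$ of the gap between $R_{\rm EZ}$ and $\RJ$.
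\end{example}

\begin{example}
Let $\omega=2^{-20}$ and $\delta=2^{-27}$, so that $\gamma=2^{-8}$ and $x=2^{28}-255$. At this small distance the Gilbert-Varshamov bound is much the better of the earlier lower bounds:
$$
(\RJ-\RGV)/\omega=0.02555\ldots,\qquad(\RJ-R_{\rm EZ})/\omega>0.97 .
$$
Take $q=2^{28}$ and $\lambda=\frac15$. Then $L_q(x)<10^{-12}$, $\psi(\lambda,\gamma)=0.01744\ldots$, and $(\log q)/(\lambda A(q))=0.00592\ldots$. Hence $\Delta_{q,\lambda}=0.02336\ldots$ and
$$
\alpha\ge\RGV+0.0021\,\omega .
$$
For this $q$ the improvement is due to the refinement in Section \ref{sec.refine}, because $\phi(\lambda)+(\log q)/(\lambda A(q))>0.048$ for every $\lambda$.
\end{example}

\end{document}
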